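\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.8]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\Loc}{\mathcal{L}}
\newcommand{\Qua}{\mathcal{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Facet Bell inequalities with few measurement settings \\
  are violated by two qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Gill asked whether every proper facet of the polytope of local
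  correlations can be violated in quantum theory.
  The answer is negative for three parties, already with two settings each.
  For two parties it is known to be positive for correlation inequalities
  with binary outcomes.
  We prove that it is positive for all two-party inequalities, with any
  numbers of outcomes, if one party has two settings or both have three.
  A maximally entangled pair of qubits always gives a violation.
  The proof associates an electrical network with the inequality and shows
  that, in the absence of a violation, each component of the network has two
  edge-disjoint spanning trees.
  It applies to every face of the local polytope that contains a point with
  positive probabilities.
  In this generality the bound of two settings is optimal: we construct such
  a face, with three settings for one party, which has no quantum violation
  in any dimension.
\end{abstract}

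\section{Introduction}

\paragraph*{The local polytope and its facets.}
In a Bell experiment, each of two separated parties chooses a measurement
setting and observes an outcome.
The statistics that admit a classical explanation form a convex polytope,
the local polytope~\cite{Pit91,BCPSW14}.
Some of its facets merely state that a probability is nonnegative.
The others are called proper facets, or tight Bell inequalities.
No description of them is available in general.
Even with two settings per party, the CGLMP inequalities~\cite{CGLMP02} are
only one family among many once there are four outcomes~\cite{BGP10}.
A property of all facets therefore cannot be established by going through
a list.

\paragraph*{Bell inequalities without quantum violation.}
Gill asked whether every proper facet is violated by some quantum
correlation (Problem~26.B in \cite{KW05}).
Almeida et al.~\cite{ABBAGP10} gave a counterexample for three parties, each
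with two binary settings.

For two parties, the nonlocal computation games of Linden, Popescu, Short
and Winter~\cite{LPSW07} yield inequalities without quantum violation, but
Ramanathan et al.~\cite{RQSMA17} showed that they do not induce facets.
Escol\`a, Calsamiglia and Winter~\cite{ECW20} then answered Gill's question
affirmatively for correlation inequalities, which have binary outcomes and
no marginal terms.
They left the general two-party case open.
Ramanathan~\cite{Ram21} proved that every proper two-party facet is violated
by almost quantum correlations, a semidefinite relaxation of the quantum set.
These results use semidefinite programming duality to bound the dimension of
a face without violation.
For general inequalities that method concerns the relaxation and does not
produce a quantum strategy.
To our knowledge, the question has remained open even for two settings per
party and an arbitrary number of outcomes.

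\paragraph*{Our results.}
We answer Gill's question affirmatively whenever one party has two settings,
and whenever both parties have three (Theorem~\ref{thm:few}).
The numbers of outcomes are arbitrary, and in the first case so is the number
of settings of the other party.
The violation is obtained by projective measurements on a maximally entangled
pair of qubits.

This follows from a condition which holds for any numbers of settings
(Theorem~\ref{thm:resistance}).
We regard the settings as the nodes of an electrical network whose
conductances are read off from the inequality.
If a proper facet has no violation, then in every edge the product of
conductance and effective resistance is at most $1/2$.
Consequently a proper facet is also violated whenever its network is planar,
or some setting interacts with exactly one or two other settings.

The proof uses only one property of a proper facet, namely that it contains
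a point all of whose probabilities are positive.
Thus, if one party has two settings, every positive local point lies in the
interior of the quantum set.
We show that this stronger statement fails as soon as that party has three
settings (Theorem~\ref{thm:three}), which determines the threshold exactly
(Corollary~\ref{cor:threshold}).
The face that we construct is not a facet, and we do not decide Gill's
question for all two-party scenarios.

\paragraph*{Organization of the paper.}
Section~\ref{sect:prelim} fixes notation and recalls two facts on electrical
networks.
Section~\ref{sect:qubits} proves the results on violation by two qubits.
Section~\ref{sect:three} constructs the inequality with three settings and
proves its quantum bound.
Section~\ref{sect:conclusion} lists the cases that remain.

\section{Preliminaries} \label{sect:prelim}

We write $[\mathcal{S}]$ for $1$ if the statement $\mathcal{S}$ holds and
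for $0$ otherwise.
The symbol $\EE_z$ denotes the uniform average over the finite range of $z$.

\subsection{Behaviours and inequalities}

A \emph{scenario} consists of disjoint finite sets $X$ and $Y$ of settings,
for Alice and Bob respectively, and a finite nonempty set of outcomes for
each setting.
A \emph{behaviour} $p$ gives a probability distribution $p(a,b\mid x,y)$ on
pairs of outcomes for every $x\in X$ and $y\in Y$.
It is \emph{positive} if all these probabilities are positive.

\begin{definition}[Local and quantum sets]
  An \emph{assignment} $\lambda$ selects an outcome $\lambda_v$ for every
  $v\in X\cup Y$.
  We identify it with the behaviour
  $p(a,b\mid x,y)=[a=\lambda_x][b=\lambda_y]$.
  The \emph{local polytope} $\Loc$ is the convex hull of the assignments.
  The \emph{quantum set} $\Qua$ is the closure of the set of behaviours
  obtained by local measurements on finite-dimensional bipartite states.
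\end{definition}

The set $\Qua$ is convex and contains $\Loc$.
Both sets have the same affine hull, which is defined by the normalization
and no-signalling equations~\cite{Pir05,BCPSW14}.
Interior and boundary always refer to this affine space.

We write a Bell inequality as a lower bound on a cost:
\begin{equation}
  I(p)=\sum_{x,y}\sum_{a,b}\omega_{xy}(a,b)\,p(a,b\mid x,y)\ \ge\ c,
  \qquad c=\min_{p\in\Loc}I(p).
  \label{eq:bell}
\end{equation}
It is \emph{nontrivial} if $I$ is not constant on $\Loc$.
A \emph{root} is an assignment $\lambda$ with $I(\lambda)=c$, and a
\emph{quantum violation} is a point $p\in\Qua$ with $I(p)<c$.
A facet of $\Loc$ is \emph{proper} if it is not of the form
$\{p\in\Loc\mid p(a,b\mid x,y)=0\}$.

\begin{definition}[Full inequality]
  Inequality~(\ref{eq:bell}) is \emph{full} if, for all settings $x,y$ and
  all outcomes $a$ of $x$ and $b$ of $y$, some root $\lambda$ has
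  $\lambda_x=a$ and $\lambda_y=b$.
\end{definition}

\begin{proposition} \label{prop:full}
  \begin{enumerate}[(i)]
  \item
    An inequality which induces a proper facet is nontrivial and full.
  \item
    A scenario has a nontrivial full inequality without quantum violation if
    and only if some positive point of $\Loc$ lies on the boundary of $\Qua$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (i) A facet differs from $\Loc$, so the inequality is nontrivial.
  If no root takes the values $a,b$ at $x,y$, then the facet is contained in
  the face of $\Loc$ defined by $p(a,b\mid x,y)=0$.
  This face is not all of $\Loc$, so it equals the facet, which is then not
  proper.

  (ii) Given such an inequality, the average of its roots is a positive local
  point at which the nonconstant function $I$ attains its minimum over $\Qua$.
  Conversely, let $p\in\Loc$ be positive and on the boundary of $\Qua$.
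  A supporting hyperplane gives a nonconstant $I$ whose minimum over $\Qua$,
  and hence over $\Loc$, is $I(p)$.
  Then $p$ is a convex combination of roots, and its positivity shows that
  the inequality is full.
\end{proof}

\subsection{Electrical networks}

The following facts can be found in Chapters~2 and~4 of \cite{LP16}.

\begin{proposition} \label{prop:network}
  Let $G$ be a finite connected graph with a conductance $W_e>0$ on each edge
  $e$, and let $R_e$ be the effective resistance between the ends of $e=xy$.
  \begin{enumerate}[(i)]
  \item
    (Dirichlet's principle.)
    $1/R_e$ is the minimum of $\sum_{uv}W_{uv}(\theta_u-\theta_v)^2$, the sum
    being over all edges, among real functions $\theta$ on the nodes with
    $\theta_x-\theta_y=1$.
  \item
    (Kirchhoff's formula.)
    If a spanning tree $S$ is chosen with probability proportional to
    $\prod_{f\in S}W_f$, then $\Pr(e\in S)=W_eR_e$.
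  \end{enumerate}
\end{proposition}

\section{Violation by two qubits} \label{sect:qubits}

\subsection{The network of an inequality}

For settings $x\in X$ and $y\in Y$, put
\[
  \Delta_{xy}(a,a';b,b')
  =\omega_{xy}(a,b')+\omega_{xy}(a',b)-\omega_{xy}(a,b)-\omega_{xy}(a',b').
\]

\begin{definition}[Network]
  Let $W_{xy}$ be the maximum of $\Delta_{xy}$ over all outcomes
  $a,a',b,b'$.
  The \emph{network} of (\ref{eq:bell}) is the bipartite graph on $X\cup Y$
  whose edges are the pairs $xy$ with $W_{xy}>0$, with conductances $W_{xy}$.
\end{definition}

Exchanging $b$ and $b'$ negates $\Delta_{xy}$, so its minimum is $-W_{xy}$.
The pair $xy$ is not an edge exactly when $\omega_{xy}$ is the sum of a
function of $a$ and a function of $b$.

\begin{lemma} \label{lem:edge}
  The network of a nontrivial full inequality has at least one edge.
\end{lemma}

\begin{proof}
  Otherwise $I(\lambda)=\sum_{v\in X\cup Y}h_v(\lambda_v)$ for some functions
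  $h_v$, and a root minimizes each $h_v$.
  Every outcome occurs in a root, so each $h_v$ is constant.
  Then the inequality is trivial.
\end{proof}

\subsection{Qubit strategies built from two roots}

Let $\lambda$ and $\mu$ be assignments and let $\theta\in\RR^{X\cup Y}$.
The parties share the state $(\lvert00\rangle+\lvert11\rangle)/\sqrt2$.
For a setting $v$, its owner measures in the orthonormal basis whose first
vector is $\cos\theta_v\lvert0\rangle+\sin\theta_v\lvert1\rangle$.
The reported outcome is $\lambda_v$ for the first basis vector and $\mu_v$
for the second.
We denote the resulting behaviour by $p_{\lambda,\mu,\theta}$.

\begin{lemma} \label{lem:two-roots}
  If $\lambda$ and $\mu$ are roots and
  $w_{xy}=\Delta_{xy}(\lambda_x,\mu_x;\lambda_y,\mu_y)$, then
  \begin{equation}
    I(p_{\lambda,\mu,\theta})
    =c+\frac12\sum_{x,y}w_{xy}\sin^2(\theta_x-\theta_y).
    \label{eq:two-roots}
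  \end{equation}
\end{lemma}

\begin{proof}
  For settings $x,y$, each of the two unequal pairs of measurement results
  has probability $\frac12\sin^2(\theta_x-\theta_y)$, and each of the two
  equal pairs has probability $\frac12-\frac12\sin^2(\theta_x-\theta_y)$.
  So the pair $xy$ contributes
  \[
    \tfrac12\omega_{xy}(\lambda_x,\lambda_y)+\tfrac12\omega_{xy}(\mu_x,\mu_y)
    +\tfrac12w_{xy}\sin^2(\theta_x-\theta_y).
  \]
  Sum over $x,y$ and use $I(\lambda)=I(\mu)=c$.
\end{proof}

\begin{example} \label{ex:chsh}
  Take outcomes $\pm1$, two settings per party, and $\omega_{xy}(a,b)=-ab$,
  except that $\omega_{xy}(a,b)=ab$ on one pair.
  This is the CHSH inequality, with $c=-2$.
  Its network is a $4$-cycle with conductances $4$.
  The constant assignments $\lambda=1$ and $\mu=-1$ are roots, and the weights
  $w_{xy}$ are $4,4,4,-4$.
  Angles which increase by $\pi/8$ along the three positive edges give the
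  value $-2\sqrt2$ in (\ref{eq:two-roots}).
\end{example}

\subsection{Facets and effective resistance}

By (\ref{eq:two-roots}), there is a violation unless the Laplacian with
weights $w_{xy}$ is positive semidefinite.
For binary correlation inequalities, this is the semidefinite criterion of
Ramanathan, Kay, Murta and Horodecki~\cite{RKMH14}.
The point of fullness is that it lets us choose the two roots so that any
prescribed edge receives the most negative weight possible.

\begin{theorem} \label{thm:resistance}
  Suppose that (\ref{eq:bell}) is full and is not violated by projective
  measurements on a maximally entangled pair of qubits.
  Let $G$ be a connected component of its network with $\nu\ge2$ nodes.
  \begin{enumerate}[(i)]
  \item
    Every edge $e$ of $G$ satisfies $W_eR_e\le1/2$.
  \item
    $G$ has at least $2\nu-2$ edges, and it contains two edge-disjoint
    spanning trees.
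  \item
    Every node of $G$ has degree at least three.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $e=xy$, and choose outcomes with $\Delta_{xy}(a,a';b,b')=-W_e$.
  By fullness there are roots $\lambda,\mu$ with $(\lambda_x,\lambda_y)=(a,b)$
  and $(\mu_x,\mu_y)=(a',b')$.
  Their weights satisfy $w_e=-W_e$, and $w_f\le W_f$ for every other pair $f$.
  Let $\theta$ be a real function which vanishes outside $G$.
  Apply Lemma~\ref{lem:two-roots} to $t\theta$ and let $t\to0$.
  Since there is no violation, we obtain
  \[
    0\le\sum_{uv}w_{uv}(\theta_u-\theta_v)^2
     \le\sum_{uv}W_{uv}(\theta_u-\theta_v)^2-2W_e(\theta_x-\theta_y)^2 .
  \]
  Dirichlet's principle gives $1/R_e\ge2W_e$, which is (i).

  By Kirchhoff's formula, the random spanning tree $S$ of $G$ contains each
  edge with probability at most $1/2$.
  For any partition of the nodes into $s$ classes, $S$ has at least $s-1$
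  edges between different classes.
  Hence $G$ has at least $2(s-1)$ such edges.
  The partition into singletons gives the first part of (ii).
  This condition on all partitions is equivalent to the second part, by the
  theorem of Tutte~\cite{Tut61} and Nash-Williams~\cite{Nas61}.

  Finally, consider a node of degree at most two.
  The expected number of edges of $S$ at this node is at most one.
  Since $S$ always has an edge there, the degree is two and $S$ never contains
  both edges.
  But these two edges extend to a spanning tree, and that tree has positive
  probability.
  This contradiction proves (iii).
\end{proof}

We can now answer Gill's question for scenarios with few settings.

\begin{theorem} \label{thm:few}
  Suppose that one party has at most two settings, or that both parties have
  three.
  The numbers of outcomes are arbitrary.
  Then every nontrivial full inequality, and in particular every proper facet
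  of $\Loc$, is violated by projective measurements on a maximally entangled
  pair of qubits.
\end{theorem}

\begin{proof}
  Suppose that a nontrivial full inequality has no such violation.
  By Lemma~\ref{lem:edge}, its network has a component $G$ with an edge.
  By Theorem~\ref{thm:resistance}~(iii), $G$ contains at least three settings
  of each party.
  So both parties have exactly three settings, and $G$ has six nodes and at
  most nine edges.
  This contradicts Theorem~\ref{thm:resistance}~(ii), which requires ten.
  The statement on facets follows from Proposition~\ref{prop:full}~(i).
\end{proof}

\begin{corollary} \label{cor:planar}
  In any two-party scenario, a proper facet is violated by a maximally
  entangled pair of qubits if its network is planar or has a node of degree
  one or two.
\end{corollary}

\begin{proof}
  The second case is Theorem~\ref{thm:resistance}~(iii).
  For the first, recall that a planar bipartite graph with $\nu\ge3$ nodes has
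  at most $2\nu-4$ edges, and use Lemma~\ref{lem:edge} and
  Theorem~\ref{thm:resistance}~(ii).
\end{proof}

\begin{remark}
  Fullness cannot be omitted from Theorem~\ref{thm:few}.
  Suitably reweighted CHSH inequalities have no quantum
  violation~\cite{RQSMA17}; see also \cite{Goh18} for other faces shared by
  $\Loc$ and $\Qua$.
\end{remark}

\section{Three settings} \label{sect:three}

With four settings per party, a known inequality shows that the conclusion of
Theorem~\ref{thm:few} fails for full inequalities.

\begin{example} \label{ex:hadamard}
  Take outcomes $\pm1$ and $\omega_{xy}(a,b)=-H_{xy}ab$, where $H$ is the
  $4\times4$ matrix with $-1$ on the diagonal and $1$ elsewhere.
  Up to relabelling, this is nonlocal computation of the AND
  function~\cite{LPSW07}.
  Since $H$ has operator norm $2$, we have $I\ge-8$ on $\Qua$.
  Writing an assignment as a pair of sign vectors, equality holds for $(u,u)$
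  when $u$ is constant, and for $(u,-u)$ when the entries of $u$ sum to zero.
  These roots show that the inequality is full.
\end{example}

The purpose of this section is to reduce the number of Alice's settings to
three, at the price of more outcomes and more settings for Bob.

\begin{theorem} \label{thm:three}
  There is a scenario in which Alice has three settings and which has a
  nontrivial full inequality without quantum violation.
\end{theorem}

Adding a setting with zero costs preserves all three properties of the
inequality.
Hence Proposition~\ref{prop:full}~(ii), Theorems~\ref{thm:few}
and~\ref{thm:three}, and Example~\ref{ex:hadamard} give the following.

\begin{corollary} \label{cor:threshold}
  For a positive integer $m$, the following are equivalent.
  \begin{enumerate}[(a)]
  \item
    In every scenario in which Alice has $m$ settings, every positive point of
    $\Loc$ is an interior point of $\Qua$.
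  \item
    $m\le2$.
  \end{enumerate}
  The interior property in (a) also holds when both parties have three
  settings.
  For suitable outcome sets it fails whenever both have at least four.
\end{corollary}

\subsection{Construction and classical bound}

Bob will be asked for one bit of each of Alice's three answers.
Requesting several answers jointly from one party is a standard way of
forcing the other party's measurements to commute approximately (see
e.g.~\cite{IKM09}).
Such questions alone do not give a full inequality, because Bob never errs in
a root.
We therefore add rare rewards which override his usual answer.

Let $k=110$, $A=\ZZ_2^k$ and $B=\ZZ_2^3$, and put
\[
  \varepsilon=24\cdot2^{-k},\qquad (D_1,D_2,D_3)=(8,12,16).
\]
Alice has settings $x\in\{1,2,3\}$, each with outcome set $A$.
We write $a(j)$ for the $j$th bit of $a\in A$.
Bob's settings are all pairs $y=(i,r)$, where $i\in\{1,\dots,k\}^3$ and
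$r=(r_1,r_2,r_3)$ is a triple of injections $r_x\colon B\to A$.
Each has outcome set $B$.
Define
\begin{equation}
  \begin{aligned}
    \omega_x(a,y,b)&=[b_x\ne a(i_x)]-D_x\,[r_x(b)=a],\\
    I(p)&=\EE_y\sum_x\sum_{a,b}\omega_x(a,y,b)\,p(a,b\mid x,y).
  \end{aligned}
  \label{eq:cost}
\end{equation}
For $\alpha=(\alpha_1,\alpha_2,\alpha_3)\in A^3$, say that $r$ \emph{marks}
$\alpha$ if $\alpha_x\in r_x(B)$ for some $x$.
A fixed $\alpha$ is marked by a fraction at most $\varepsilon$ of all $r$.

\begin{lemma} \label{lem:classical}
  \begin{enumerate}[(i)]
  \item
    For all $\alpha$ and $y=(i,r)$, the function
    $b\mapsto\sum_x\omega_x(\alpha_x,y,b)$ has a unique minimizer
    $\beta_y(\alpha)$, and every other $b$ costs at least $1$ more.
    If $r$ does not mark $\alpha$, then $\beta_y(\alpha)_x=\alpha_x(i_x)$ for
    all $x$.
    Otherwise $\beta_y(\alpha)$ is the unique maximizer of the reward
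    $\sum_xD_x[r_x(b)=\alpha_x]$.
  \item
    For each $x$, the number $c_x=\EE_y\,\omega_x(\alpha_x,y,\beta_y(\alpha))$
    does not depend on $\alpha$.
  \item
    The minimum of $I$ on $\Loc$ is $c=c_1+c_2+c_3$, and the inequality
    $I\ge c$ is nontrivial and full.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) The unmarked case is clear.
  In the marked case, the rewards of different $b$ are the sums of disjoint
  subsets of $\{8,12,16\}$, not all empty.
  The largest reward therefore exceeds every other by at least $4$.
  The remaining part of the cost lies between $0$ and $3$.

  (ii) Fix $i$ and put $t=(\alpha_x(i_x))_x\in B$.
  Let $d_x=r_x^{-1}(\alpha_x)-t$ if $\alpha_x\in r_x(B)$, and let $d_x=*$
  otherwise.
  Then
  \[
    \omega_x(\alpha_x,y,t+b)=[b_x\ne0]-D_x[d_x=b].
  \]
  So $\omega_x(\alpha_x,y,\beta_y(\alpha))$ is a function of $(d_1,d_2,d_3)$
  alone.
  For uniform $r$, the $d_x$ are independent and take each value in $B$ with
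  probability $2^{-k}$, whatever $\alpha$ is.

  (iii) By (i) and (ii), the roots are exactly the assignments in which Alice
  answers some $\alpha$ and Bob answers $\beta_y(\alpha)$ for all $y$.
  In particular, not every assignment is a root.
  Given $x,y,a,b$, put $\alpha_x=a$ and $\alpha_z=r_z(b)$ for $z\ne x$.
  Then $b$ has reward at least $20$ and every other outcome has reward at most
  $16$.
  Thus $\beta_y(\alpha)=b$, which proves fullness.
\end{proof}

\subsection{Approximate commutation}

Fix a finite-dimensional quantum behaviour $p$.
By purification, Naimark dilation and the Schmidt decomposition, we may write
\[
  p(a,b\mid x,y)=\Tr(\sigma E^x_a\sigma F^y_b)=\norm{E^x_a\sigma F^y_b}^2 .
\]
Here $\sigma$ is positive semidefinite with $\norm{\sigma}=1$, the families
$(E^x_a)_a$ and $(F^y_b)_b$ are projective measurements, and $\norm{\cdot}$
is the Hilbert--Schmidt norm.
Moving operators across $\sigma$, as we do below, is a familiar technique for
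almost synchronous correlations~\cite{Vid22}.

We compare three experiments.
In the $x$th, Alice measures $x$ first and then her other two settings.
With indices modulo $3$, put
\[
  K^x_\alpha=E^{x+2}_{\alpha_{x+2}}E^{x+1}_{\alpha_{x+1}}E^x_{\alpha_x},\qquad
  M^x_\alpha=(K^x_\alpha)^*K^x_\alpha,\qquad
  P_x(\alpha,b\mid y)=\norm{K^x_\alpha\sigma F^y_b}^2 .
\]
The $M^x_\alpha$ form a POVM, and the marginal of $P_x$ on $(\alpha_x,b)$ is
$p(\alpha_x,b\mid x,y)$.
For a real function $f$ on $A^3$, let $M^x(f)=\sum_\alpha f(\alpha)M^x_\alpha$.
The extent to which Bob departs from his best classical answer is measured by
\[
  e_{x,y}=\sum_{\alpha,b}[b_x\ne\beta_y(\alpha)_x]\,P_x(\alpha,b\mid y),
  \qquad \eta=\sum_x\EE_y\,e_{x,y}.
\]
Alice's bits are represented by the involutions
$U_{x,j}=\sum_a(-1)^{a(j)}E^x_a$.
Let $\delta$ be the largest of the numbers
\[
  \norm{U\sigma-\sigma U}\quad\text{and}\quad\norm{(UU'-U'U)\sigma},
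\]
where $U$ and $U'$ range over these involutions.
Below, $[S,T]=ST-TS$ for operators $S,T$.

\begin{lemma} \label{lem:words}
  For all $x,z\in\{1,2,3\}$ and all characters $\chi,\chi'$ of $A^3$,
  \begin{align}
    \norm{[M^x(\chi),M^z(\chi')]\sigma}&\le3000k^3\delta, \label{eq:comm}\\
    \sum_\alpha\norm{(K^x_\alpha-K^z_\alpha)\sigma}^2&\le(81k^3\delta)^2.
    \label{eq:order}
  \end{align}
\end{lemma}

\begin{proof}
  Consider words in the $U_{x,j}$.
  The \emph{character} of a word is obtained by replacing each $U_{x,j}$ with
  the function $\alpha\mapsto(-1)^{\alpha_x(j)}$.
  We claim that two words $w,w'$ of length at most $L$ with the same character
  satisfy
  \begin{equation}
    \norm{(w-w')\sigma}\le3L^3\delta.
    \label{eq:words}
  \end{equation}
  A word $v$ of length at most $L$ has $\norm{v\sigma-\sigma v}\le L\delta$,
  by moving one letter at a time.
  Hence, for any word $u$,
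  \[
    \norm{u[U,U']v\sigma}
    \le\norm{[U,U']\sigma v}+2\norm{v\sigma-\sigma v}\le3L\delta .
  \]
  At most $L^2$ exchanges of adjacent letters sort both $w$ and $w'$ by their
  first index.
  The sorted words are equal as operators, since letters with the same first
  index are commuting involutions.
  This proves (\ref{eq:words}).

  For a character $\kappa$ of $A$, the operator
  $U^x(\kappa)=\sum_a\kappa(a)E^x_a$ is a word of length at most $k$.
  Write $\chi(\alpha)=\chi_1(\alpha_1)\chi_2(\alpha_2)\chi_3(\alpha_3)$.
  Orthogonality of characters gives, for every operator $Z$,
  \[
    \sum_a\chi_x(a)E^x_aZE^x_a=\EE_\kappa\,U^x(\chi_x\kappa)\,Z\,U^x(\kappa).
  \]
  Applying this identity twice expresses $M^x(\chi)$ as an average of words of
  length at most $5k$ with character $\chi$.
  So (\ref{eq:comm}) follows from (\ref{eq:words}) with $L=10k$.
  Similarly, $\sum_\alpha\chi(\alpha)K^x_\alpha$ is a word of length at most
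  $3k$ with character $\chi$.
  Parseval's identity and (\ref{eq:words}) with $L=3k$ give (\ref{eq:order}).
\end{proof}

The next estimate has no additive error term, although the rewards make Bob
misreport Alice's bits even in a root.
This is what will give the exact quantum bound.

\begin{lemma} \label{lem:delta}
  $\delta\le32k^{3/2}\sqrt{\eta}$.
\end{lemma}

\begin{proof}
  Fix $i\in\{1,\dots,k\}^3$.
  For $y=(i,r)$, abbreviate $e_{x,y}$ to $e_{x,r}$, so that
  $\EE_r\,e_{x,r}\le k^3\eta$.
  Put
  \[
    \tau_x(\alpha)=(-1)^{\alpha_x(i_x)},\qquad
    f_{x,r}(\alpha)=(-1)^{\beta_y(\alpha)_x},
  \]
  \[
    U_x=M^x(\tau_x)=U_{x,i_x},\qquad T_{x,r}=M^x(f_{x,r}),\qquad
    V_{x,r}=\sum_b(-1)^{b_x}F^y_b .
  \]
  The $T_{x,r}$ are Hermitian contractions.
  For fixed $r$, the $V_{x,r}$ are commuting involutions.
  We have $\Tr(\sigma T_{x,r}\sigma V_{x,r})=1-2e_{x,r}$, and therefore
  \begin{equation}
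    \norm{T_{x,r}\sigma-\sigma V_{x,r}}\le2\sqrt{e_{x,r}}.
    \label{eq:TV}
  \end{equation}

  First we bound $\norm{U_x\sigma-\sigma U_x}$.
  The form $(S,T)\mapsto\Tr(\sigma S\sigma T)$ on Hermitian matrices is
  positive semidefinite, and $\Tr(\sigma V_{x,r}\sigma V_{x,r})\le1$.
  The Cauchy--Schwarz inequality thus gives
  \[
    \Tr(\sigma T_{x,r}\sigma T_{x,r})\ge(1-2e_{x,r})^2\ge1-4e_{x,r}.
  \]
  In terms of the probability distribution
  $\pi(\alpha,\alpha')=\Tr(\sigma M^x_\alpha\sigma M^x_{\alpha'})$, this says
  that $f_{x,r}(\alpha)\ne f_{x,r}(\alpha')$ has probability at most
  $2e_{x,r}$.
  If $\tau_x(\alpha)\ne\tau_x(\alpha')$, then
  $f_{x,r}(\alpha)\ne f_{x,r}(\alpha')$ for every $r$ that marks neither
  triple.
  Such $r$ form a fraction at least $1-2\varepsilon\ge1/2$.
  Averaging over $r$ yields
  \begin{equation}
    \norm{U_x\sigma-\sigma U_x}^2
    =4\,\pi\bigl(\tau_x(\alpha)\ne\tau_x(\alpha')\bigr)\le16k^3\eta .
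    \label{eq:sync}
  \end{equation}

  Next let $x\ne z$.
  By (\ref{eq:TV}), both $T_{x,r}T_{z,r}\sigma$ and $T_{z,r}T_{x,r}\sigma$ are
  within distance $2\sqrt{e_{x,r}}+2\sqrt{e_{z,r}}$ of
  $\sigma V_{x,r}V_{z,r}$.
  Hence
  \begin{equation}
    \norm{\EE_r[T_{x,r},T_{z,r}]\,\sigma}\le8k^{3/2}\sqrt\eta .
    \label{eq:average}
  \end{equation}
  To evaluate this average, let $u_x$ be the $x$th unit vector of $B$, and
  compose all three injections of $r$ with the translation $b\mapsto b+u_x$.
  This permutes the triples $r$ and does not change the marked set.
  By Lemma~\ref{lem:classical}~(i), it negates $f_{x,r}(\alpha)$ for marked
  $\alpha$ and leaves $f_{z,r}$ unchanged.
  The same holds with $x$ and $z$ exchanged.
  So all $r$ that mark $\alpha$ or $\alpha'$ cancel in the average of
  $f_{x,r}(\alpha)f_{z,r}(\alpha')$, and
  \[
    \EE_r\,f_{x,r}(\alpha)f_{z,r}(\alpha')
    =\tau_x(\alpha)\tau_z(\alpha')\,\EE_r\,s_r(\alpha)s_r(\alpha'),
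  \]
  where $s_r$ is the indicator function of the triples not marked by $r$.
  The distribution of $s_r$ is invariant under translations of $A^3$.
  Consequently
  \[
    \EE_r\,s_r(\alpha)s_r(\alpha')=\sum_\chi q_\chi\,\chi(\alpha)\chi(\alpha'),
    \qquad
    q_\chi=\EE_r\bigl(\EE_\alpha\,s_r(\alpha)\chi(\alpha)\bigr)^2\ge0 .
  \]
  Here $\sum_\chi q_\chi\le1$, and the trivial character has
  $q_1\ge(1-\varepsilon)^2\ge1-2\varepsilon$.
  It follows that
  \[
    \EE_r[T_{x,r},T_{z,r}]
    =q_1[U_x,U_z]+\sum_{\chi\ne1}q_\chi\,[M^x(\tau_x\chi),M^z(\tau_z\chi)].
  \]
  Using (\ref{eq:comm}), (\ref{eq:average}) and $q_1\ge1/2$, we obtain
  \begin{equation}
    \norm{[U_x,U_z]\sigma}\le16k^{3/2}\sqrt\eta+12000\,\varepsilon k^3\delta .
    \label{eq:bootstrap}
  \end{equation}

  Since $i$ was arbitrary and involutions with the same first index commute,
  (\ref{eq:sync}) and (\ref{eq:bootstrap}) cover all the numbers in the
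  definition of $\delta$.
  As $12000\,\varepsilon k^3<1/2$, we get
  $\delta\le16k^{3/2}\sqrt\eta+\delta/2$, and the lemma follows.
\end{proof}

\subsection{The quantum bound}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
  By Lemma~\ref{lem:classical} and continuity, it suffices to prove
  $I(p)\ge c$ for the behaviour $p$ fixed above.
  Put
  \[
    g_x(\alpha,y,b)=\omega_x(\alpha_x,y,b)-\omega_x(\alpha_x,y,\beta_y(\alpha)).
  \]
  The marginal of $P_x(\alpha,b\mid y)$ on $\alpha$ does not depend on $y$.
  Hence Lemma~\ref{lem:classical}~(ii) gives
  \begin{equation}
    I(p)-c=\EE_y\sum_{\alpha,b}\sum_xg_x(\alpha,y,b)\,P_x(\alpha,b\mid y).
    \label{eq:excess}
  \end{equation}
  We estimate the innermost sum for fixed $\alpha$, $b$ and $y=(i,r)$,
  omitting these arguments.

  If $r$ does not mark $\alpha$, then $g_x=[b_x\ne\beta_y(\alpha)_x]$.
  If $b=\beta_y(\alpha)$, then all $g_x$ vanish.
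  In the remaining case we have $\sum_xg_x\ge1$ and $\abs{g_x}\le17$.
  Let $v=\max_x\sqrt{P_x}$ and $d=v-\min_x\sqrt{P_x}$.
  Each of the three numbers $v^2-P_x$ lies between $0$ and $2vd$, and one of
  them is zero.
  Therefore
  \[
    \sum_xg_xP_x\ \ge\ v^2-68vd\ \ge\ \frac34v^2-68^2d^2
    \ \ge\ \frac14\sum_xP_x
      -68^2\sum_{x<z}\norm{(K^x_\alpha-K^z_\alpha)\sigma F^y_b}^2 .
  \]
  Substitute these estimates in (\ref{eq:excess}).
  The nonnegative terms contribute at least $\eta/4$.
  In the negative terms we sum over $b$, which removes $F^y_b$, and use that
  each $\alpha$ is marked by a fraction at most $\varepsilon$ of all $r$.
  Together with (\ref{eq:order}) and Lemma~\ref{lem:delta}, this gives
  \[
    I(p)-c\ \ge\ \frac\eta4-3\cdot68^2\,\varepsilon\,(81k^3\delta)^2
    \ \ge\ \Bigl(\frac14-10^{11}\varepsilon k^9\Bigr)\eta .
  \]
  For $k=110$ we have $\varepsilon k^9<10^{-13}$, so $I(p)\ge c$.
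\end{proof}

\section{Concluding remarks} \label{sect:conclusion}

By Theorem~\ref{thm:few}, a two-party facet without quantum violation needs
at least three settings for each party and at least seven in total.
The inequality of Theorem~\ref{thm:three} does not induce a facet, because by
Lemma~\ref{lem:classical}~(ii) each of Alice's three settings contributes a
constant amount to the cost of a root.
It does show that any extension of Theorem~\ref{thm:few} to all facets with
three settings on one side must use more than fullness.
Whether a proper facet without violation exists in that case is an open
problem.

For full inequalities, only finitely many pairs of setting numbers remain
undecided, namely $(3,n)$ with $n\ge4$ below the very large value used in
Section~\ref{sect:three}.
The first of them is the boundary case of Theorem~\ref{thm:resistance}, since
$K_{3,4}$ has exactly $2\cdot7-2$ edges.

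\begin{thebibliography}{99}
\small

\bibitem{ABBAGP10}
M.~L. Almeida, J.-D. Bancal, N.~Brunner, A.~Ac\'{\i}n, N.~Gisin and S.~Pironio.
Guess your neighbor's input: a multipartite nonlocal game with no quantum
advantage.
\emph{Phys. Rev. Lett.} 104:230404, 2010.

\bibitem{BGP10}
J.-D. Bancal, N.~Gisin and S.~Pironio.
Looking for symmetric Bell inequalities.
\emph{J. Phys. A} 43:385303, 2010.

\bibitem{BCPSW14}
N.~Brunner, D.~Cavalcanti, S.~Pironio, V.~Scarani and S.~Wehner.
Bell nonlocality.
\emph{Rev. Mod. Phys.} 86:419--478, 2014.

\bibitem{CGLMP02}
D.~Collins, N.~Gisin, N.~Linden, S.~Massar and S.~Popescu.
Bell inequalities for arbitrarily high-dimensional systems.
\emph{Phys. Rev. Lett.} 88:040404, 2002.

\bibitem{ECW20}
L.~Escol\`a, J.~Calsamiglia and A.~Winter.
All tight correlation Bell inequalities have quantum violations.
\emph{Phys. Rev. Research} 2:012044, 2020. arXiv:1908.06669.

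\bibitem{Goh18}
K.~T. Goh, J.~Kaniewski, E.~Wolfe, T.~V\'ertesi, X.~Wu, Y.~Cai, Y.-C. Liang and
V.~Scarani.
Geometry of the set of quantum correlations.
\emph{Phys. Rev. A} 97:022104, 2018.

\bibitem{IKM09}
T.~Ito, H.~Kobayashi and K.~Matsumoto.
Oracularization and two-prover one-round interactive proofs against nonlocal
strategies.
In \emph{Proc. 24th IEEE Conference on Computational Complexity}, 217--228,
2009.

\bibitem{KW05}
O.~Kr\"uger and R.~F. Werner.
Some open problems in quantum information theory.
arXiv:quant-ph/0504166, 2005.

\bibitem{LPSW07}
N.~Linden, S.~Popescu, A.~J. Short and A.~Winter.
Quantum nonlocality and beyond: limits from nonlocal computation.
\emph{Phys. Rev. Lett.} 99:180502, 2007.

\bibitem{LP16}
R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem{Nas61}
C.~St.~J.~A. Nash-Williams.
Edge-disjoint spanning trees of finite graphs.
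\emph{J. London Math. Soc.} 36:445--450, 1961.

\bibitem{Pir05}
S.~Pironio.
Lifting Bell inequalities.
\emph{J. Math. Phys.} 46:062112, 2005.

\bibitem{Pit91}
I.~Pitowsky.
Correlation polytopes: their geometry and complexity.
\emph{Math. Program.} 50:395--414, 1991.

\bibitem{Ram21}
R.~Ramanathan.
All two-party facet Bell inequalities are violated by Almost Quantum
correlations.
arXiv:2004.07673, 2020.

\bibitem{RKMH14}
R.~Ramanathan, A.~Kay, G.~Murta and P.~Horodecki.
Characterising the performance of XOR games and the Shannon capacity of graphs.
\emph{Phys. Rev. Lett.} 113:240401, 2014.

\bibitem{RQSMA17}
R.~Ramanathan, M.~T. Quintino, A.~B. Sainz, G.~Murta and R.~Augusiak.
Tightness of correlation inequalities with no quantum violation.
\emph{Phys. Rev. A} 95:012139, 2017.

\bibitem{Tut61}
W.~T. Tutte.
On the problem of decomposing a graph into $n$ connected factors.
\emph{J. London Math. Soc.} 36:221--230, 1961.

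\bibitem{Vid22}
T.~Vidick.
Almost synchronous quantum correlations.
\emph{J. Math. Phys.} 63:022201, 2022.

\end{thebibliography}

\end{document}
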